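\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsdelta}{\boldsymbol{\delta}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{On the quasi-uniformity of digitally shifted
Larcher--Pillichshammer nets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent\textbf{Keywords:} Digital net, digital shift, separation radius,
mesh ratio, Gray code

\noindent\textbf{AMS subject classifications:} 11K36, 05B40, 52C15
}

\begin{abstract}
Dick, Goda and Suzuki proved that every digital shift of the
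Larcher--Pillichshammer net with $b^m$ points is
$(\lceil m/2\rceil+1)$-separated, both in the unit square and on the torus, so
that these low-discrepancy nets are quasi-uniform. Their proof rests on an
algebraic criterion and a case analysis. We give a proof of a few lines which
uses only the way a carry propagates when $1$ is added to an integer. It shows
a little more: any two points of the net are at toroidal $\ell_\infty$ distance
at least $b^{-\lceil m/2\rceil-1}$, for every integer base $b\ge2$.
\end{abstract}

\section{Introduction}

Can the points of a low-discrepancy digital net stay as far from each other as
their number permits? The net property rules out large holes
\cite[Chapter~6]{N92}, but it allows two points to lie very close together on
opposite sides of the boundary of an elementary interval. A family of point
sets with neither large holes nor close pairs is called \emph{quasi-uniform}.
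This property was examined for lattices in \cite{DGLPS} and for digital nets by
Dick, Goda and Suzuki \cite{DGS}. The main positive theorem of \cite{DGS}
(see Section~3.3 there) says that the Larcher--Pillichshammer net, or LP net,
with $b^m$ points is $(\lceil m/2\rceil+1)$-separated, also toroidally, for
every prime $b$, every $m\ge1$ and every digital shift.

Our contribution is a simpler proof of this theorem. The proof in \cite{DGS}
fixes a shifted elementary interval, cuts it into $b^2$ cells, and applies an
algebraic criterion to the $b^2$ linear systems that belong to them. After
setting aside $m\le3$, it distinguishes four cases according to the position of
the interval, and splits the last case in two. We fix two points instead and
subtract their digits modulo $b$. The digital shift cancels, no interval has to
be described, and one argument covers all $m$. The reason it works is this: if
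the second coordinates are close, then the first coordinates differ in at most
one digit from the middle position on, whereas two close numbers on opposite
sides of a boundary differ in at least two such digits.

The complete proof consists of Lemma~\ref{lem:carry} and the two paragraphs
after Theorem~\ref{thm:main}, and it relies on no outside result. It also
removes the assumption that $b$ is prime and improves the bound on the
separation radius in \cite{DGS} by the factor $b/(b-1)$.

Section~\ref{sec:prelim} fixes the notation and discusses earlier work.
Section~\ref{sec:main} contains the proof, the resulting bound on the mesh
ratio, and two closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Digitally shifted LP nets}

Let $b\ge2$ be an integer, and identify the digits $0,\dots,b-1$ with the
elements of $\ZZ_b=\ZZ/b\ZZ$. For $x\in[0,1)$ we write
$x=\sum_{k\ge1}x_kb^{-k}$, using the terminating expansion when there is one.

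\begin{definition}[Digitally shifted LP net]\label{def:LP}
Let $m\ge1$ and $\bsdelta=(\delta_{j,k})\in\ZZ_b^{2\times m}$. The set
$Q_{m,\bsdelta}$ consists of the $b^m$ points $(x,y)$, one for each
$(n_0,\dots,n_{m-1})\in\ZZ_b^m$, whose digits are
\begin{equation}\label{eq:LP}
x_k=n_{k-1}+\delta_{1,k},\qquad
y_k=n_0+n_1+\dots+n_{m-k}+\delta_{2,k}\qquad(1\le k\le m),
\end{equation}
computed in $\ZZ_b$, and $x_k=y_k=0$ for $k>m$.
\end{definition}

In matrix terms, the first generating matrix $F_1$ is the identity, and row $k$
of the second one, $F_2$, has $m+1-k$ ones followed by zeros. For prime $b$,
this is the net of \cite{LP01} with a digital shift, exactly as considered in
\cite{DGS}.

\subsection{Quasi-uniformity and separation}

For a finite set $P\subset[0,1)^2$, the \emph{covering radius}, the
\emph{separation radius} and the \emph{mesh ratio} are
\[
h_\infty(P)=\sup_{\bsx\in[0,1]^2}\min_{\bsy\in P}\|\bsx-\bsy\|_\infty,\quad
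q_\infty(P)=\min_{\substack{\bsx,\bsy\in P\\ \bsx\ne\bsy}}
\frac{\|\bsx-\bsy\|_\infty}{2},\quad
\rho_\infty(P)=\frac{h_\infty(P)}{q_\infty(P)}.
\]
Measuring each coordinate by the toroidal distance
$|x-x'|_T=\min_{z\in\ZZ}|x-x'+z|$ gives $h_{\infty,T}\le h_\infty$,
$q_{\infty,T}\le q_\infty$ and $\rho_{\infty,T}$. A family of point sets of
unbounded size is \emph{quasi-uniform} if its mesh ratios are bounded.

The following notion comes from \cite[Section~3.1]{DGS}, where the integer $B$
is written as $ba-e$ with $0\le e<b$.

\begin{definition}\label{def:sep}
A \emph{shifted interval of level $c\ge0$} is an interval
$[Bb^{-c-1},(B+b)b^{-c-1})$ with $B\in\ZZ$. We say that $P$ is
\emph{$\kappa$-separated} if no product of two shifted intervals of level
$\kappa$ contains two points of $P$. We say that $P$ is \emph{toroidally
$\kappa$-separated} if this remains true when the intervals are reduced
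modulo~$1$.
\end{definition}

\subsection{Related results}

The minimum distance of the LP nets was investigated numerically in
\cite{GHSK08,GK09}, and \cite{DGS} contains the only proof of their
quasi-uniformity that we know. In the negative direction, quasi-uniformity
fails for the two-dimensional Sobol' sequence \cite{G24}, for the
$b$-dimensional Faure sequence in base $b$ \cite{DGS,GHS}, and for Halton
sequences in dimension at least two \cite{GHS}. These counterexamples are not
treated here. A recent preprint of Gr\"unschlo\ss{} \cite{Gr26} announces
low-discrepancy quasi-uniform digital sequences in every dimension. We know it
only through its citation in \cite{H26} and could not compare methods.

The ingredients of our proof are not new. The carry rule in
Lemma~\ref{lem:carry} is the classical fact behind the modular Gray code
\cite[Section~7.2.1.1]{K11}. In base $2$, the digits of nearby numbers are
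compared in the same way in the work on the Sobol' sequence by Suzuki
\cite[Section~3]{S25} and Huang \cite[Lemmas~3.2 and~4.1]{H26}. Kritzinger
\cite{Kr20} describes the binary LP net by sums of adjacent digits in order to
study its dispersion. From \cite{DGS} we take the choice of two levels with sum
$m+2$. The three row relations used there are instances of \eqref{eq:sum} and
\eqref{eq:diff} below, and carries also enter the last case of that proof. What
we add is the argument that combines these facts without a criterion or a case
analysis.

\section{Well-separatedness of the LP nets}\label{sec:main}

\subsection{Digits of nearby numbers}

\begin{lemma}\label{lem:carry}
Let $c\ge1$, let $x,x'\in[0,1)$ satisfy $|x-x'|_T<b^{-c}$, and put
$u_k=x'_k-x_k\in\ZZ_b$. Then the following hold.
\begin{enumerate}
\item[\normalfont(i)] $(u_1,\dots,u_c)=\pm(0,\dots,0,1,\dots,1)$, where either
block may be empty. In particular, $u_c=0$ implies $u_1=\dots=u_c=0$.
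\item[\normalfont(ii)] If $u_c\ne0$, then $u_k\ne0$ for some $k>c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b^cx=A+\alpha$ and $b^cx'=A'+\alpha'$, where the integers $A,A'$ are
formed by the first $c$ digits and $\alpha,\alpha'\in[0,1)$. By assumption,
$|t+\alpha'-\alpha|<1$ for some integer $t\equiv A'-A\pmod{b^c}$, so
$t\in\{0,\pm1\}$. If $t=0$, then $u_1=\dots=u_c=0$. Otherwise
$\alpha\ne\alpha'$, which gives (ii), and one of $A,A'$ arises from the other
by adding $1$ modulo $b^c$. This addition turns the trailing digits $b-1$ into
$0$ and increases the digit before them, if there is one, by $1$. Each digit
that changes thus goes up by $1$ in $\ZZ_b$, which gives (i).
\end{proof}

\subsection{The separation theorem}

\begin{theorem}\label{thm:main}
Let $b\ge2$ and $m\ge1$ be integers, let $\bsdelta\in\ZZ_b^{2\times m}$, and
put $\kappa=\lceil m/2\rceil+1$. Any two distinct points $(x,y)$ and $(x',y')$
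of $Q_{m,\bsdelta}$ satisfy
\begin{equation}\label{eq:dist}
\max\bigl(|x-x'|_T,\ |y-y'|_T\bigr)\ge b^{-\kappa}.
\end{equation}
In particular, $Q_{m,\bsdelta}$ is $\kappa$-separated and toroidally
$\kappa$-separated.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:dist} fails, and let $s=m+2-\kappa$, so that
$1\le s\le\kappa$. Then Lemma~\ref{lem:carry} applies to $x,x'$ with $c=\kappa$
and to $y,y'$ with $c=s$. Put $u_k=x'_k-x_k$ and $v_k=y'_k-y_k$ in $\ZZ_b$;
both vanish for $k>m$. The shift cancels in \eqref{eq:LP}, leaving
$v_k=u_1+\dots+u_{m+1-k}$ for $1\le k\le m$. Hence
\begin{align}
v_s&=u_1+\dots+u_{\kappa-1},\label{eq:sum}\\
(v_1-v_2,\ v_2-v_3,\ \dots,\ v_{s-1}-v_s)&=(u_m,\ u_{m-1},\ \dots,\ u_\kappa),
\label{eq:diff}
\end{align}
where both sides of \eqref{eq:diff} are empty if $m=1$.

By (i), the sequence $v_1,\dots,v_s$ changes its value at most once, so by
\eqref{eq:diff} at most one $u_k$ with $k\ge\kappa$ is nonzero. Now (ii) forces
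$u_\kappa=0$, and (i) gives $u_1=\dots=u_\kappa=0$. Then $v_s=0$ by
\eqref{eq:sum}, so $v_1=\dots=v_s=0$ by (i), and $u_\kappa=\dots=u_m=0$ by
\eqref{eq:diff}. Thus all $u_k$, and with them all $v_k$, vanish, and the two
points coincide. This contradiction proves \eqref{eq:dist}. The last assertion
follows because a shifted interval of level $\kappa$ is half-open of length
$b^{-\kappa}$, so any two numbers in it, or in its reduction modulo $1$, have
toroidal distance less than $b^{-\kappa}$.
\end{proof}

Quasi-uniformity follows at once.

\begin{corollary}
For all $m\ge1$ and all $\bsdelta$, the net $Q=Q_{m,\bsdelta}$ satisfies
\[
q_\infty(Q)\ge q_{\infty,T}(Q)\ge\tfrac12\,b^{-\lceil m/2\rceil-1},\qquad
\rho_{\infty,T}(Q),\ \rho_\infty(Q)\le
\begin{cases}2b&\text{if $m$ is even,}\\ 2b^2&\text{if $m$ is odd.}\end{cases}
\]
So the digitally shifted LP nets in base $b$ form a quasi-uniform family, in
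the square and on the torus.
\end{corollary}

\begin{proof}
The bound on the separation radii is \eqref{eq:dist}. Let
$c=\lfloor m/2\rfloor$. In \eqref{eq:LP} we can give $x_1,\dots,x_c$ any values
by choosing $n_0,\dots,n_{c-1}$. Since $m-c\ge c$, we can then give
$y_c,\dots,y_1$ any values by choosing $n_{m-c},\dots,n_{m-1}$ in turn. So every
square of the grid with mesh $b^{-c}$ meets $Q$, and
$h_{\infty,T}(Q)\le h_\infty(Q)\le b^{-c}$. Dividing gives the claim.
\end{proof}

\begin{remark}
For even $m=2c$, the value $\kappa=c+1$ cannot be lowered, whatever the base
and the shift. Take two points of the net with $(x_c,x_{c+1})=(0,b-1)$ and
$(x'_c,x'_{c+1})=(1,b-2)$, all other digits of $x$ and $x'$ being equal. Then
$x'-x=(b-1)b^{-c-1}$, and $x,x'$ lie in one shifted interval of level $c$.
Moreover $u_c=1$ and $u_{c+1}=-1$ are the only nonzero $u_k$, so $y$ and $y'$
differ only in digit $c+1$. Hence the net is not $c$-separated. For $b=2$, this
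pair gives equality in \eqref{eq:dist}, and therefore
$q_\infty=q_{\infty,T}=2^{-m/2-2}$ for every even $m$ and every shift.
\end{remark}

\begin{remark}
It is noted in \cite[Section~3.3]{DGS} that $\kappa$-separation survives
certain changes to the lower rows of the generating matrices. Our argument
gives this too. Let $m\ge4$, so that $\kappa+1\le m$. Keep the first $\kappa+1$
rows of $F_1$ and the first $s$ rows of $F_2$, and choose the other rows
arbitrarily. Suppose that two points lie in a product of shifted intervals of
level $\kappa$, toroidal or not, and now let $u_k=n'_{k-1}-n_{k-1}$. Then
\eqref{eq:sum} and \eqref{eq:diff} still hold, and $u_k=x'_k-x_k$ for
$k\le\kappa+1$. A shifted interval of level $\kappa$ consists of $b$
consecutive cells of length $b^{-\kappa-1}$, on which digit $\kappa+1$ takes
$b$ different values. So $u_\kappa\ne0$ implies $u_{\kappa+1}\ne0$. With this
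in place of (ii), the proof of Theorem~\ref{thm:main} again yields
$u_1=\dots=u_m=0$. The modified net is thus $\kappa$-separated, also
toroidally.
\end{remark}

\end{document}
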